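\documentclass[preprint,prd,noshowpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An all-orders bound on neutrino induced decoherence\\
and on the variation of nuclear decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that a neutrino background decoheres a nucleus at first order in the
Fermi constant, and thereby changes its decay rate. We prove a bound on the exact dynamics
which excludes this. For any quantum system coupled to lepton currents in a small region, a
Gaussian neutrino background acts as a mean-field Hamiltonian, up to a remainder of second
order in the coupling and first order in the neutrino exposure. The bound holds to all
orders, includes the Dirac sea, and is independent of the ultraviolet cutoff, the neutrino
spectrum and the Hamiltonian of the system. At weak coupling and for massless neutrinos it is
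optimal to within a factor of seven. In Fermi's theory it puts the decoherence rates of
$^{32}$Si and $^{226}$Ra at least 18 and 20 orders of magnitude below the proposed values.
It limits an annual modulation of their decay rates by solar neutrinos to $5\times10^{-10}$
and $6\times10^{-8}$, Zeno and anti-Zeno effects included.
\end{abstract}

\maketitle

\section{Introduction}

Singleton, Inan and Chiao \cite{sic} have argued that ambient neutrinos destroy the coherence
of a single nucleus in about a second or less. They took Blencowe's rate for a graviton
background \cite{blencowe} and replaced Newton's constant $G_N$ by the Fermi constant $G_F$.
They then suggested that this decoherence, acting through the Zeno \cite{misra} or anti-Zeno
\cite{kofman} effect, causes the annual variation of about $10^{-3}$ reported for the decay
rates of $^{32}$Si and $^{226}$Ra \cite{jenkins}. Later measurements did not confirm the
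variation. For the most stable sources, annual amplitudes are below limits ranging from
$6\times10^{-6}$ to $8\times10^{-5}$ \cite{pomme}; see \cite{pelczar} for a review.

The usual theoretical objection is that decoherence is governed by a cross section, and so is
of order $G_F^2$ \cite{joos,tegmark,hornberger}. This rests on a Born-Markov or dilute gas
approximation. Zeno effects, however, depend on memory and on the spectrum of the system far
off shell, which is where such approximations need justification. A relativistic bath also
contains the Dirac sea, which is not dilute.

In this paper we bound the effect of a neutrino background without these approximations. The
main result is Eq.~\eqref{main}. Its expansion parameter is essentially the phase that a
neutrino can acquire in one crossing of the system. Nothing is assumed about the level
structure or the decay mechanism. We show that the bound is attained up to a numerical factor,
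and then evaluate it for the two nuclei of \cite{sic}. We set $\hbar=c=k_B=1$.

\section{Decoherence via linearly coupled backgrounds}

We begin with what is known when the system couples to an operator linear in the bath
variables. For thermal gravitons at temperature $T$, two states with energy difference
$\Delta E$ dephase at a rate of order $G_N T(\Delta E)^2$ \cite{blencowe}. The rate proposed
in \cite{sic} for a nucleus with $N$ neutrons is
\begin{equation}
\label{proposed}
\Gamma_{\rm weak}\simeq N G_F\,T\,(\Delta E)^2 .
\end{equation}
At the relic neutrino temperature this was evaluated as $0.72~{\rm s^{-1}}$ for $^{32}$Si and
$3700~{\rm s^{-1}}$ for $^{226}$Ra.

The gravitational rate is the square of a vertex proportional to $\sqrt{G_N}$, whereas the
Fermi vertex is already proportional to $G_F$. Writing that vertex as $Z^0$ exchange does not
restore the analogy, because the $Z^0$ field is not thermally populated. This is a reason to
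doubt \eqref{proposed}, but it does not bound the exact dynamics.

For linear coupling such bounds exist. Let the correlation function of a Gaussian bath be
changed by an amount whose $L^1$ norm in time is $\epsilon$. With suitably normalized
couplings, the expectation of a system observable $O$ then changes by at most
$\|O\|(e^{\epsilon t}-1)$. This type of estimate is due to Mascherpa {\it et al.}
\cite{mascherpa}. It was made rigorous by Liu and Lu \cite{liu} and extended to fermionic
baths by Huang {\it et al.} \cite{huang}. It requires the coupling operator itself to obey
Wick's theorem. A neutrino current does not, since it is quadratic in the field and has
connected correlations of every order.

For quadratic coupling, the closest rigorous work that we know is D\"umcke's low density limit
for a finite-level system in a nonrelativistic gas \cite{dumcke}. Recent calculations of relic
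neutrino decoherence use a Lindblad equation at second order in $G_F$ \cite{arvanitaki}. The
first-order potential is also well known \cite{wolfenstein,stodolsky}, as is the absence of a
first-order force in a uniform background \cite{cabibbo,langacker}.

Our proof uses the closed time contour \cite{keldysh}, differentiation of a Gaussian average
with respect to its covariance \cite{price}, the separation of a fermion line from closed
loops \cite{nozieres}, and local decay of the free propagator in the spirit of Kato
\cite{kato}. These tools are standard. The step that gives the new bound is to expand only one
fermion loop, and to leave all the others inside the exact unitary evolution.

\section{Decoherence via neutrino backgrounds}

The bath consists of free Dirac fields for the three neutrinos and the electron. Including the
electron lets us treat $\beta$ decay and neutrino capture together with scattering. Let $h$ be
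the one-particle Hamiltonian, $\Lambda_\pm$ its projectors on positive and negative energies,
and $m$ the largest mass. Let $\chi({\bf x},s)$ be the column of eight left-handed field
components at time $s$.

Matter couples to $\chi$ inside a ball $B$ of radius $R$ and volume $|B|$. As an ultraviolet
regulator we smear $\chi$ with a smooth probability density of radius $\eta$, and confine the
matter currents to the concentric ball $B'$ of radius $R-\eta$. Write $\Theta_s$ for the map
that evolves a one-particle wave function by $e^{-ihs}$, takes its left-handed part, smears
it, and restricts it to $B'$. This map is Hilbert-Schmidt, so the field bilinears below are
bounded operators. None of our bounds depends on $\eta$.

The {\it system} is everything other than these fields. It may include the nucleus, photons,
detectors and clocks. Its Hamiltonian is arbitrary, and may be unbounded and time dependent.
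Measurements and feedback are included by adding the apparatus to the system. In the
interaction picture the coupling is
\begin{equation}
\label{coupling}
V(s)=\sum_\alpha\int_{B'}d^3x\,J_\alpha({\bf x},s)\,
\chi^\dagger({\bf x},s)L_\alpha\chi({\bf x},s)
=\sum_\mu K_\mu(s)\,\chi^\dagger(s)M_\mu\chi(s).
\end{equation}
The $J_\alpha$ are Hermitian system operators, and the $L_\alpha$ are Hermitian $8\times8$
matrices of norm at most one. The second form is any expansion of the same coupling in system
operators $K_\mu$ and matrix functions $M_\mu({\bf x})$ with $\|M_\mu({\bf x})\|\le1$; there
the integral over ${\bf x}$ is implicit, and the sum over $\mu$ may be an integral. Normal
ordering and counterterms for the system can be absorbed in its Hamiltonian. The strength of
the coupling is measured by
\begin{equation}
\label{norms}
v=\sum_\mu\sup_s\|K_\mu(s)\|,\qquad
w=\sum_\alpha w_\alpha,\qquad
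w_\alpha^2=\sup_s\Big\|\int_{B'}d^3x\,J_\alpha({\bf x},s)^2\Big\| .
\end{equation}
Both $v$ and $w$ are of order $G_F$.

A {\it background} is a Gaussian state that is invariant under lepton number and is initially
uncorrelated with the system. It is fixed by a one-particle density matrix $0\le F\le1$, and
the vacuum is $F=\Lambda_-$. It need not be thermal, homogeneous or stationary. We compare two
backgrounds $F_0$ and $F_1$, and write
\begin{equation}
\delta F=F_1-F_0=F_+-F_-,\qquad F_\pm\ge0 .
\end{equation}
Let $n(s)$ be a bounded function that bounds the spatial density of
$e^{-ihs}(F_++F_-)e^{ihs}$ everywhere in $B$. When $F_0$ is the vacuum, this is just the
density of leptons plus antileptons. Let $\bar n$ be a bound of the same kind, at all times
up to $t$, for each of $F_0-\Lambda_-$ and $F_1-\Lambda_-$. Finally, define
\begin{equation}
\label{meanfield}
D(s,s')=\Theta_s\,\delta F\,\Theta_{s'}^\dagger,\qquad
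U(s)=\sum_\mu K_\mu(s)\tr[M_\mu D(s,s)] .
\end{equation}
The operator $U$ is the change in the mean-field potential. It is Hermitian and acts on the
system alone.

Take any initial state of the system and any system observable $0\le O\le1$. Let $P_0$ and
$P_1$ be its exact expectations at time $t$ in the two backgrounds. Let $P_0^U$ be its exact
expectation in the background $F_0$ when $U$ is added to the Hamiltonian. Our main result is
the following.

\medskip\noindent
{\it Put $\kappa=(9.9+3.2\,mR)R+2|B|\bar n t$. If $v\kappa<1$, then}
\begin{equation}
\label{main}
|P_1-P_0^U|\le\frac{w^2\kappa}{1-v\kappa}\int_0^t n(s)\,ds,
\qquad
|P_0^U-P_0|\le\int_0^t\|U(s)\|\,ds .
\end{equation}
\medskip

The second inequality is elementary. The two unitary evolutions differ in norm by at most
$\int\|U\|ds$, and the trace distance between two pure states is at most the norm of their
difference. The first inequality rests on three facts: (i) the effect of changing the
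background is a sum over a single fermion loop; (ii) the rest of the dynamics enters that sum
only through operator norms; (iii) leptons leave the ball in a time of order $R$. We take
these in turn.

\medskip\noindent
{\it (i) The single loop.}
For $0\le\lambda\le1$, let $P(\lambda)$ be the expectation of $O$ for the Gaussian state
$F_\lambda=F_0+\lambda\,\delta F$ and the coupling $V_\lambda=V+(1-\lambda)U$. Then
$P(0)=P_0^U$ and $P(1)=P_1$. Subtracting a constant from $O$ does not change $P'(\lambda)$,
so we may assume $\|O\|\le1/2$.

Let ${\cal C}$ run from time $0$ to $t$ and back, with $O$ at the turning point. A point $z_j$
of ${\cal C}$ has real time $s_j$, and ${\cal T}$ denotes ordering along ${\cal C}$. For
system operators $X_j$ define
\begin{equation}
\label{corr}
\langle X_1(z_1)\cdots X_k(z_k)\rangle_\lambda
=\Big\langle{\cal T}\,X_1(z_1)\cdots X_k(z_k)\,O\,
e^{-i\int_{\cal C}V_\lambda dz}\Big\rangle ,
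\end{equation}
where the average on the right is over the initial state of the system and over $F_\lambda$.
This is the expectation of a product of the $X_j$, $O$ and unitary operators. The term of
order $l$ in its Dyson series is at most $\frac12\prod_j\|X_j\|\,b^l/l!$, where
$b=2\sup_\lambda\int_0^t\|V_\lambda\|ds<\infty$.

The lepton propagator on the contour is
\begin{equation}
G(z_1,z_2)=
\begin{cases}
\ \ \Theta_{s_1}(1-F_\lambda)\Theta_{s_2}^\dagger & \text{if $z_1$ follows $z_2$},\\
-\Theta_{s_1}F_\lambda\Theta_{s_2}^\dagger & \text{otherwise}.
\end{cases}
\end{equation}
In both cases $\partial_\lambda G(z_1,z_2)=-D(s_1,s_2)$.

Consider the term of order $l$ in $P(\lambda)$. It has a prefactor $(-i)^l/l!$ and a
contour-ordered product of $O$ and $l$ operators $K_\mu$, which does not depend on $\lambda$.
By Wick's theorem the lepton factor is a sum over permutations of the $l$ vertices. Each
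permutation contributes a product over its cycles. A cycle of length $k\ge2$ has weight
\begin{equation}
-\tr[M_{\mu_1}G(z_1,z_2)M_{\mu_2}\cdots M_{\mu_k}G(z_k,z_1)] .
\end{equation}
A cycle of length one, combined with the vertex $(1-\lambda)U$, has weight
\begin{equation}
\tr[M_\mu\Theta_sF_\lambda\Theta_s^\dagger]+(1-\lambda)\tr[M_\mu D(s,s)]
=\tr[M_\mu\Theta_sF_1\Theta_s^\dagger] ,
\end{equation}
which is independent of $\lambda$.

The derivative $\partial_\lambda$ therefore marks one line in a cycle of length $k\ge2$.
Cutting the cycle at that line gives an ordered list of $k$ vertices. There are $l!/(l-k)!$
such lists, and they contribute equally after integration. The other $l-k$ vertices carry an
arbitrary permutation and the prefactor $(-i)^{l-k}/(l-k)!$. By Wick's theorem, read in
reverse, they give the term of order $l-k$ in the Dyson series of \eqref{corr}. Summing over
$l$ yields the identity
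\begin{align}
\label{loop}
P'(\lambda)=\sum_{k\ge2}(-i)^k\int_{\cal C}dz_1\cdots dz_k\sum_{\mu_1\ldots\mu_k}
&\tr[M_{\mu_1}G(z_1,z_2)\cdots G(z_{k-1},z_k)M_{\mu_k}D(s_k,s_1)]\nonumber\\
&\times\langle K_{\mu_1}(z_1)\cdots K_{\mu_k}(z_k)\rangle_\lambda .
\end{align}

To justify the resummation we use the estimates
\begin{equation}
\label{schur}
\sup_z\int_{\cal C}|dz'|\,\|G(z,z')\|\le\kappa,\qquad
\sup_{z'}\int_{\cal C}|dz|\,\|G(z,z')\|\le\kappa ,
\end{equation}
which are proved in (iii). The trace norm of $D$ is at most $|B|\sup n$, by \eqref{gram}
below. Hence the term labelled by $(k,l)$ is at most
$t|B|(\sup n)\,v^k\kappa^{k-1}b^{l-k}/(l-k)!$. For $v\kappa<1$ the double series converges
absolutely and uniformly in $\lambda$. This permits both the termwise differentiation and the
rearrangement. The constant $b$ depends on the cutoff and grows with $t$, but it has no
further role.

\medskip\noindent
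{\it (ii) The estimate of the loop.}
Fix $z_1,\ldots,z_k$ and the middle labels $\mu_2,\ldots,\mu_{k-1}$ in \eqref{loop}. Write the
two end vertices in the first form of \eqref{coupling}, with labels $\alpha$ and $\beta$. Put
${\cal G}=G(z_1,z_2)M_{\mu_2}\cdots M_{\mu_{k-1}}G(z_{k-1},z_k)$, so that
${\cal G}=G(z_1,z_2)$ for $k=2$. The contribution to be estimated is
\begin{gather}
I=\int d^3x\,d^3y\,
\tr[L_\alpha{\cal G}({\bf x},{\bf y})L_\beta D({\bf y},s_k;{\bf x},s_1)]\,
C({\bf x},{\bf y}),\nonumber\\
C({\bf x},{\bf y})=\langle J_\alpha({\bf x},z_1)K_{\mu_2}(z_2)\cdots
K_{\mu_{k-1}}(z_{k-1})J_\beta({\bf y},z_k)\rangle_\lambda .
\end{gather}
Both $D$ and $C$ factorize. Let $\phi({\bf x},s)$ be the value at ${\bf x}$ of the
Hilbert-Schmidt map $\Theta_s(F_+^{1/2},F_-^{1/2})$, and let $S={\rm diag}(1,-1)$. Then
\begin{equation}
\label{gram}
D({\bf y},s';{\bf x},s)=\phi({\bf y},s')\,S\,\phi({\bf x},s)^\dagger,\qquad
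\|\phi({\bf x},s)\|_{\rm HS}^2\le n(s).
\end{equation}
The inequality holds because chiral projection and averaging over points of $B$ cannot
increase the maximum density.

Next, represent the initial state by a unit vector $\Psi$. If $z_1$ follows $z_k$, then
\begin{equation}
C({\bf x},{\bf y})=\big(J_\alpha({\bf x})X_1\Psi,\;X_2J_\beta({\bf y})X_3\Psi\big)
\equiv\big(\xi({\bf x}),\zeta({\bf y})\big).
\end{equation}
The $X_i$ are products of unitaries, $O$, and the middle $K_\mu$ or their adjoints, with $O$
and each middle vertex occurring once in total. For the opposite order, the same form holds in
the complex conjugate Hilbert space. In either case \eqref{norms} gives
$\|\xi\|_{L^2}\|\zeta\|_{L^2}\le\frac12w_\alpha w_\beta\prod_{j=2}^{k-1}\|K_{\mu_j}\|$.

Now $I$ is the matrix element of ${\cal G}\otimes1$ between the vector-valued functions
$L_\alpha\phi({\bf x},s_1)S\otimes\xi({\bf x})$ and
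$L_\beta\phi({\bf y},s_k)\otimes\zeta({\bf y})$. Therefore
\begin{equation}
|I|\le\tfrac12w_\alpha w_\beta\sqrt{n(s_1)n(s_k)}\;
\prod_{j=2}^{k-1}\|K_{\mu_j}\|\;\prod_{j=1}^{k-1}\|G(z_j,z_{j+1})\| .
\end{equation}
The sum over labels gives $w^2v^{k-2}$. By \eqref{schur} and Schur's test, the kernel
$\|G(z,z')\|$ defines an operator of norm at most $\kappa$ on $L^2({\cal C})$. The contour
integrals thus give at most $\kappa^{k-1}\cdot2\int_0^tn\,ds$, and
\begin{equation}
|P'(\lambda)|\le w^2\kappa\sum_{k\ge2}(v\kappa)^{k-2}\int_0^tn(s)\,ds .
\end{equation}
Integration over $\lambda$ gives \eqref{main}, once \eqref{schur} is established.

\medskip\noindent
{\it (iii) The escape time.}
The propagator $G$ differs from its vacuum value by
$-\Theta_s(F_\lambda-\Lambda_-)\Theta_{s'}^\dagger$. By the factorization \eqref{gram}, this
has norm at most $|B|\bar n$. Smearing is a contraction from $L^2(B)$ to $L^2(B')$, so the
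vacuum value has norm at most $c(|s-s'|)$, where
\begin{equation}
c(\tau)=\max_\pm\|1_BP_L\Lambda_\pm e^{-ih\tau}P_L1_B\|\le1
\end{equation}
and $P_L$ is the chiral projector. Each time occurs twice on the contour. Both integrals in
\eqref{schur} are therefore at most
\begin{equation}
\label{kappa}
4\int_0^\infty c(\tau)\,d\tau+2|B|\bar nt .
\end{equation}

For $\tau>2R$, any two points of $B$ are timelike separated. Let $r\le2R$ be their distance
and $\varsigma=\sqrt{\tau^2-r^2}$. For a species of mass $m$, the kernel with $\Lambda_+$ is
$i(\partial_\tau+\boldsymbol\sigma\cdot\nabla)\Delta$, where
$\Delta=imH_1^{(2)}(m\varsigma)/(8\pi\varsigma)$ is the scalar Wightman function. The kernel
with $\Lambda_-$ is $-i(\partial_\tau+\boldsymbol\sigma\cdot\nabla)\Delta^*$. Both have matrix
norm
\begin{equation}
\label{kernel}
\frac{m^2(\tau+r)}{8\pi\varsigma^2}\,|H_2^{(2)}(m\varsigma)| .
\end{equation}
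Hankel's integral representation \cite{watson} gives
\begin{equation}
|H_2^{(2)}(y)|\le\sqrt{\frac2{\pi y}}\,\frac1{\Gamma(5/2)}
\int_0^\infty e^{-x}x^{3/2}\Big(1+\frac{x^2}{4y^2}\Big)^{3/4}dx
\le\sqrt{\frac2{\pi y}}+\frac4{\pi y^2},
\end{equation}
where we used $(1+a^2)^{3/4}\le1+a^{3/2}$. So \eqref{kernel} is at most
\begin{equation}
\frac1{2\pi^2(\tau-r)^2(\tau+r)}+\frac{m^{3/2}}{4\sqrt2\,\pi^{3/2}(\tau-r)^{3/2}} .
\end{equation}
This increases with $r$ and with $m$, and it also covers $m=0$. An integral operator on $B$
has norm at most $|B|$ times the supremum of its kernel. With $\tau=(2+u)R$ we obtain
\begin{equation}
c(\tau)\le\frac1{6\pi u^2}+\frac{(mR)^{3/2}}{3\sqrt{2\pi}\,u^{3/2}} .
\end{equation}
We use this for $u>u_0=(1+mR)/4$, and $c\le1$ at earlier times. Then
\begin{equation}
\int_0^\infty c\,d\tau\le R\Big[2+u_0+\frac1{6\pi u_0}
+\frac{2(mR)^{3/2}}{3\sqrt{2\pi u_0}}\Big]\le(2.47+0.79\,mR)R .
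\end{equation}
Thus \eqref{kappa} is at most $\kappa$. This completes the proof of \eqref{main}.

The last term of $\kappa$ allows for a background that stays coherent during the whole
experiment. If the background part of $\|G\|$ is integrable in $s-s'$, then $t$ in that term
may be replaced by the corresponding coherence time, and $\kappa$ is bounded for all times.

\medskip
We next show that \eqref{main} is optimal up to a constant. Take a qubit with no Hamiltonian
of its own. Couple it to the density of one massless neutrino species by
$J({\bf x})=v\sigma_z$ on $B'$, so that $w^2=v^2|B'|$. Prepare it in the state $\sigma_x=1$,
and let $O$ project on that state. Let $F_0$ be the vacuum, and let $F_1$ add a uniform beam
of density $n$, with momenta within a fixed distance of ${\bf p}$.

For this species put $Y=\int_0^t\Theta_s^\dagger\Theta_s\,ds$. The time-integrated density has
variance $\tr[FY(1-F)Y]$. At second order, $1-P$ is $v^2$ times the sum of this variance and
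the squared mean. The means in $P_1$ and $P_0^U$ agree, so
\begin{equation}
P_0^U-P_1=v^2\tr[\delta F\,Y(\Lambda_+-\Lambda_-)Y]
-v^2\tr[\delta F\,Y\delta F\,Y]+O(v^3).
\end{equation}
Divide by $v^2n$ and let $v\to0$, then $n\to0$, then $\eta\to0$. The second trace drops out.
The first becomes the average over the beam of $N_+-N_-$, where
\begin{equation}
N_\pm=\int\frac{d^3q}{(2\pi)^3}\,|\hat1_B({\bf q})|^2\,
\frac{1\pm\hat{\bf k}\cdot\hat{\bf p}}2\,
\Big|\int_0^te^{i(\pm|{\bf k}|-|{\bf p}|)s}ds\Big|^2,\qquad{\bf k}={\bf p}+{\bf q},
\end{equation}
and $\hat1_B$ is the Fourier transform of the indicator of $B$. As $|{\bf p}|\to\infty$,
dominated convergence gives $N_-\to0$ and
\begin{equation}
N_+\to\int_0^t\!\!\int_0^t ds\,ds'\,\big|B\cap(B+(s-s')\hat{\bf p})\big| .
\end{equation}
For $t\gg R$ this is $t$ times the integral of the squared chord length over impact
parameters, which is $2\pi R^4t=\frac32|B|Rt$. Hence $|P_1-P_0^U|/(w^2Rnt)$ comes arbitrarily
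close to $3/2$. In the same limit, with only massless fields present, \eqref{main} bounds this
ratio by $9.9$.

\medskip
We now apply \eqref{main} to a nucleus of $A$ nucleons with position, spin and isospin
operators ${\bf x}_j$, $\boldsymbol\sigma^j$ and $\tau_a^j$. With nonrelativistic nucleon
currents, the Fermi interaction is
\begin{equation}
\label{fermi}
V=\frac{G_F}{\sqrt2}\sum_{j=1}^A\int_{B'}d^3x\,f({\bf x}-{\bf x}_j)\,
\chi^\dagger\Big[(Q_j+g_A\tau_3^j\,\boldsymbol\sigma^j\!\cdot\boldsymbol\sigma)\,\ell_0
+V_{ud}\sum_{a=1,2}\tau_a^j(1+g_A\boldsymbol\sigma^j\!\cdot\boldsymbol\sigma)\,\ell_a\Big]\chi ,
\end{equation}
up to signs of the axial terms, which do not affect the norms. Here $g_A\le1.28$, and $Q_j$ is
the weak charge of the nucleon, with $|Q_j|\le1$. The flavor matrix $\ell_0$ projects on the
neutrinos, while $\ell_1=|e\rangle\langle\nu_e|+{\rm h.c.}$ and
$\ell_2=i|e\rangle\langle\nu_e|+{\rm h.c.}$ All three have norm one.

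The function $f$ is the weak charge distribution of a nucleon. We use the dipole form
$f=m_d^3e^{-m_d|{\bf x}|}/8\pi$ with $m_d=1$ GeV. It has a positive Fourier transform, and
$\int f^2d^3x=f(0)/8$. The triangle inequality bounds $w$, and an expansion of $f$ in plane
waves bounds $v$:
\begin{equation}
w^2\le g^2\!\int f^2d^3x,\qquad v\le g\,f(0),\qquad
g=\frac3{\sqrt2}(1+3g_A)G_FA\le10.3\,G_FA .
\end{equation}
These estimates hold in every nuclear state, even if all the nucleons sit at one point. We
take $R=10$ fm and neglect $\eta/R$. For comparison we also use the rigid-density
approximation, in which $f$ is replaced by $1/|B|$ and $R=1.2A^{1/3}$ fm. Then $f(0)$ and
$\int f^2d^3x$ are both replaced by $1/|B|$.

Only the neutral current contributes to $U$ in a background of neutrinos. If that background
is uniform across the nucleus, its mean current has time and space parts of magnitude at most
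$n$. Hence
\begin{equation}
\label{rates}
\|U\|\le u\equiv\frac{1+g_A}{\sqrt2}\,G_FAn,\qquad
|P_1-P_0^U|\le\gamma t,\qquad\gamma\equiv\frac{n\,w^2\kappa}{1-v\kappa}.
\end{equation}
For $R\le10$ fm, $\bar n\le400~{\rm cm^{-3}}$ and $t\le300$ years we have $\kappa\le11R$. The
resulting values are in Table~\ref{tab}.

\begin{table}[t]
\caption{\label{tab}The bounds \eqref{rates} with $\kappa=11R$, rounded to two figures. The
last two columns are in ${\rm cm^3\,s^{-1}}$.}
\begin{ruledtabular}
\begin{tabular}{llcccc}
Nucleus & Current & $v$ (eV) & $v\kappa$ & $\gamma/n$ & $u/n$\\ \hline
$^{32}$Si & nucleon & $1.5\times10^5$ & $0.085$ & $5.2\times10^{-22}$ & $7.0\times10^{-21}$\\
$^{226}$Ra & nucleon & $1.1\times10^6$ & $0.60$ & $6.0\times10^{-20}$ & $5.0\times10^{-20}$\\
$^{32}$Si & rigid & $1.3\times10^2$ & $2.7\times10^{-5}$ & $1.2\times10^{-24}$ & $7.0\times10^{-21}$\\
$^{226}$Ra & rigid & $1.3\times10^2$ & $5.2\times10^{-5}$ & $1.6\times10^{-23}$ & $5.0\times10^{-20}$
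\end{tabular}
\end{ruledtabular}
\end{table}

Let $F_0$ be the vacuum. Since $O$ is arbitrary, $\gamma t$ bounds the trace distance between
the true state of the system and its state in vacuum with the added Hamiltonian $U$. In
particular, it bounds the difference in every off-diagonal element of the density matrix. So
$\gamma$ is an upper limit on the rate of decoherence due to the background.

The standard relic density is $336~{\rm cm^{-3}}$. The solar flux of
$6.5\times10^{10}~{\rm cm^{-2}s^{-1}}$ \cite{bahcall} adds at most $2.3~{\rm cm^{-3}}$. With
nucleon currents, the two together give
\begin{equation}
\label{decoherence}
\gamma(^{32}{\rm Si})<1.8\times10^{-19}~{\rm s^{-1}},\qquad
\gamma(^{226}{\rm Ra})<2.1\times10^{-17}~{\rm s^{-1}} .
\end{equation}
These are more than 18 and 20 orders of magnitude below the values obtained from
\eqref{proposed}. With a rigid density the limits are $5\times10^{-22}~{\rm s^{-1}}$ and
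$6\times10^{-21}~{\rm s^{-1}}$. All of these are worst cases over nuclear Hamiltonians and
neutrino spectra, and the actual rates may be far smaller.

\section{Further Discussion and Conclusions}

We have shown that a Gaussian neutrino background acts on a localized system as a Hamiltonian,
up to a remainder of second order in the weak coupling. This excludes the rate
\eqref{proposed}. It also limits changes in a decay rate directly, with no need to model a
Zeno or anti-Zeno effect, because a recorded decay time is one of the observables covered by
\eqref{main}.

Let $F_0$ be the relic background and let $F_1$ include the solar neutrinos. Prepare a nucleus
at time zero, and let $p_0(s)$ and $p_1(s)$ be the probability densities of its recorded decay
time. Apply \eqref{main} to the set of times in $[0,t]$ where $p_1>p_0$, and then to its
complement. This gives
\begin{equation}
\label{variation}
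\frac1t\int_0^t|p_1(s)-p_0(s)|\,ds\le2(u+\gamma),
\end{equation}
with $u$ and $\gamma$ evaluated at $n=2.3~{\rm cm^{-3}}$. The inequality holds for any time
dependence of the supposed signal. Suppose that $p_0=\Gamma e^{-\Gamma s}$, that $p_1/p_0$ has
a sinusoidal annual modulation of amplitude $a$, and that $t$ is a whole number of years. The
left side is then at least $(2a/\pi)\Gamma e^{-\Gamma t}$, so
\begin{equation}
a\le\frac{\pi(u+\gamma)}\Gamma\,e^{\Gamma t}.
\end{equation}
We take a half-life of 1600 years for $^{226}$Ra and, conservatively, 180 years for $^{32}$Si.
For $t\le10$ years and nucleon currents we find
\begin{equation}
\label{modulation}
a(^{32}{\rm Si})<5\times10^{-10},\qquad a(^{226}{\rm Ra})<6\times10^{-8}.
\end{equation}
These are six and four orders of magnitude below the variation of \cite{jenkins}. They are
also four and two orders of magnitude below the best limit in \cite{pomme}. If a source is
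counted only during the last part of the interval $[0,t]$, the bound is multiplied by $t$
divided by the counting time.

The bounds are proportional to the neutrino density. Even at a tenth of the Earth's distance
from the Sun, on a spacecraft of the kind suggested in \cite{sic}, the mean fractional change
of either decay rate would stay below $10^{-5}$.

Unlike the experimental limits, \eqref{decoherence} and \eqref{modulation} depend on a model
of the interaction, with the following restrictions. (i) The neutrinos are Dirac particles in
a Gaussian state, as is appropriate for a thermal or incoherent source, and are initially
uncorrelated with the system. (ii) The lepton fields are free apart from \eqref{fermi}. We
have omitted interactions among the leptons, Coulomb distortion of the $\beta$ electron, and
electron capture. (iii) The weak coupling acts in a fixed ball around one nucleus. Other atoms,
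and decay products that have left the ball, may belong to the system, but their own coupling
to neutrinos is not included. Collective scattering from a whole sample \cite{arvanitaki}
requires the values of $v$, $w$ and $R$ for that sample. Within the model, the strong and
electromagnetic dynamics of the nucleus is unrestricted, which is why one argument covers both
$\alpha$ and $\beta$ decay.

Finally, the effect described in \cite{sic} as the complement of the
Mikheev-Smirnov-Wolfenstein effect does exist at first order in $G_F$. It is the potential $U$
of \eqref{meanfield}. Being a Hamiltonian, it shifts phases without entangling the system with
the neutrinos. If the background is a statistical mixture of Gaussian states, then
\eqref{main} holds for each component, and averaging over the resulting random $U$ can dephase
an ensemble. By the second inequality in \eqref{main}, that changes a probability by at most
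the average of $ut$. The first-order scale is therefore $G_FAn$, set by the neutrino density,
and it does not involve the nuclear energy difference that makes \eqref{proposed} large.

\end{document}
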